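\documentclass[11pt,letterpaper]{article}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HS}{\mathsf{HS}}
\newcommand{\Xfree}{\mathcal{X}_{\mathsf{free}}}
\newcommand{\defeq}{\vcentcolon=}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Matrix Concentration and a Commutator Identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short elementary proof of the strengthened non-commutative Khintchine inequality of Bandeira, Kunisky, Nizi\'c-Nikolac, Pesenti, and Wang (2026), which bounds the expected norm of a $d\times d$ Gaussian matrix $X$ by $2\sigma+6\kappa\sqrt{\log d}$.
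The original proof passes to unbounded operators on a Fock space and truncates them.
Ours stays with the random matrix and rests on one identity, which follows from integration by parts and the fact that $X$ commutes with its exponential.
It yields the bound $2\sigma+\kappa\sqrt{2\log(2d)}$, in which both constants are optimal.
We also recover the intrinsic freeness inequality of the same authors, with smaller constants.
\end{abstract}

\tableofcontents

\section{Introduction}

\emph{Matrix concentration inequalities} estimate the norm of a random matrix from a few computable statistics of its distribution (see~\cite{Tro15} for an introduction).
The purpose of this paper is to show that a recent and very precise inequality of this kind follows from about a page of calculus.

We consider the \emph{Gaussian series}
\[
    X=\sum_{i=1}^n g_iA_i\,,
\]
where $g_1,\dots,g_n$ are independent standard Gaussian variables and $A_1,\dots,A_n$ are fixed self-adjoint complex $d\times d$ matrices.
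The Non-Commutative Khintchine (NCK) inequality~\cite{LP86,LPP91} bounds $\EE\|X\|$ by a constant multiple of $\sigma(X)\sqrt{\log(2d)}$, where
\[
    \sigma(X)^2\defeq\Bigl\|\sum_{i=1}^nA_i^2\Bigr\|\,.
\]
The logarithm is needed for diagonal matrices, but it is often superfluous when the coefficients are far from commuting.
Following earlier refinements in~\cite{Tro18,BBvH23}, Bandeira, Kunisky, Nizi\'c-Nikolac, Pesenti, and Wang~\cite{BKNPW26} quantified this effect with the parameter
\[
    \kappa(X)^2\defeq\lambda_{\max}\bigl([A_jA_i]_{i,j=1}^n\bigr)\,.
\]
Here $i$ indexes block rows and $j$ indexes block columns.
The order of the factors matters: the block matrix $[A_iA_j]_{i,j=1}^n$ has largest eigenvalue $\sigma(X)^2$, and $\kappa(X)^2$ can be far smaller.

\begin{theorem}[Strengthened NCK inequality {\cite[Theorem~1.5]{BKNPW26}}]\label{thm:source}
    For every Gaussian series $X$,
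    \[
        \EE\|X\|\le 2\,\sigma(X)+6\,\kappa(X)(\log d)^{1/2}\,.
    \]
\end{theorem}

The proof in~\cite{BKNPW26} has four stages.
Multiplication by $X$ is first written in terms of creation and annihilation operators on Hermite polynomials.
The commutation relations then give an inequality between unbounded operators, one of which is the number operator.
Next, the operators are truncated by degree to bound the trace moments of $X$.
Finally, a separate lemma optimizes over the order of the moment.
We give a proof that needs none of these stages.

\subsection{Main results}

\paragraph{Matrix concentration}
We prove Theorem~\ref{thm:source} in the following stronger form, where $\tr=\frac1d\Tr$.

\begin{theorem}[Strengthened NCK inequality with optimal constants]\label{thm:main}
    For every Gaussian series $X$ and every $\theta\ge0$,
    \begin{equation}\label{eq:mgf}
        \EE\tr e^{\theta X}\le\exp\Bigl(2\,\sigma(X)\,\theta+\tfrac12\,\kappa(X)^2\,\theta^2\Bigr)\,.
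    \end{equation}
    Consequently,
    \begin{equation}\label{eq:main}
        \EE\|X\|\le 2\,\sigma(X)+\kappa(X)\sqrt{2\log(2d)}\,.
    \end{equation}
\end{theorem}
\noindent
For $d\ge2$ we have $\log(2d)\le2\log d$, so~\eqref{eq:main} gives Theorem~\ref{thm:source} with $2$ in place of $6$.
For $d=1$, Theorem~\ref{thm:source} follows from $\EE|X|\le(\EE X^2)^{1/2}=\sigma(X)$.
Neither constant in~\eqref{eq:main} can be lowered (Remark~\ref{rem:sharp}).

\paragraph{Intrinsic freeness}
A companion result in~\cite{BKNPW26} replaces $2\sigma(X)$ by the norm of $\Xfree\defeq\sum_iA_i\otimes s_i$, where $s_1,\dots,s_n$ is a free standard semicircular family.
Its error terms involve the parameter of~\cite{BBvH23},
\[
    v(X)\defeq\Bigl\|\sum_{i=1}^n\mathsf{vec}(A_i)\mathsf{vec}(A_i)^*\Bigr\|^{1/2}
    =\max_{c\in\CC^n,\ \|c\|=1}\Bigl\|\sum_{i=1}^nc_iA_i\Bigr\|_{\HS}\,.
\]
The truncation can be removed from the proof of this result too.

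\begin{theorem}[Intrinsic freeness bound]\label{thm:free}
    For every Gaussian series $X$,
    \[
        \EE\|X\|\le\|\Xfree\|+v(X)\sqrt{2\log(2d)}+\bigl(3\,\|\Xfree\|\,v(X)^2\log(2d)\bigr)^{1/3}\,.
    \]
\end{theorem}
\noindent
Using the standard bound $\sigma(X)\le\|\Xfree\|$, and treating $d=1$ as before, we obtain
\[
    \EE\|X\|\le\|\Xfree\|\bigl(1+2r^{1/2}+2r^{1/3}\bigr)\,,\qquad r\defeq\frac{v(X)^2}{\sigma(X)^2}\log d\,.
\]
This is~\cite[Theorem~1.6]{BKNPW26} with $2$ in place of $8$.
That paper also bounds deterministic operators satisfying general commutation relations, which we do not consider.

\subsection{Proof techniques}

Let $F=e^{\theta X/2}$, and let $F_i$ be its derivative in $g_i$.
Integration by parts and the Cauchy--Schwarz inequality bound the growth of $\EE\tr e^{\theta X}$ in terms of
\[
    \sum_{i,j}\EE\tr(F_iA_iA_jF_j)\,.
\]
This is the quadratic form of $[A_iA_j]_{i,j}$, and estimating it as it stands gives the classical NCK inequality.
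To obtain $\kappa(X)$, we must exchange $A_i$ with $A_j$.

Our main observation is that the cost of this exchange can be computed exactly.
The commutator $[A_i,A_j]$ is antisymmetric in $i$ and $j$, so integrating by parts against it produces no second derivatives of $F$.
The relation $FX=XF$ then eliminates the first derivatives as well.
What remains is at most $\sigma(X)^2\,\EE\tr F^2$, and this accounts for the leading term $2\sigma(X)$.

\subsection{Related work}

\paragraph{Fock space methods}
The parameter $\kappa(X)$, and the discovery that it governs the logarithmic term, are due to~\cite{BKNPW26}; theirs is the only earlier proof of Theorem~\ref{thm:source} that we know.
In their language, the matrix $D$ below is the annihilation operator applied to $F$.
They reach $\kappa(X)$ through the creation operator, and control its adjoint by taking operator norms after truncation.
Lemma~\ref{lem:commutator} computes the size of $D$ directly, because $F$ commutes with $X$.
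For Theorem~\ref{thm:free}, in contrast, we keep their weighted argument and replace only the truncation and the passage from moments to norms.

Creation and annihilation operators were used for particular models by Caspers and Chen~\cite{CC26} and by Basu, Kothari, and Midha~\cite{BKM26}.
For the Sachdev--Ye--Kitaev (SYK) model, He~\cite[Section~6.2]{He26} obtains a norm bound of the same shape as Corollary~\ref{cor:q}.
That argument uses the operator $\sum_iA_i\partial_i$, its adjoint, and the number operator to bound even moments, and then sums the exponential series.

\paragraph{Integration by parts and trace exponentials}
Bounding norms through trace exponentials goes back to Ahlswede and Winter~\cite{AW02}.
Mackey, Jordan, Chen, Farrell, and Tropp~\cite{MJCFT14}, extending a method of Chatterjee~\cite{Cha07}, control the trace exponential by a differential inequality; Lemma~\ref{lem:exp} is an infinitesimal relative of their mean value trace inequality.
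Tropp~\cite{Tro18} introduced the idea of integrating by parts a second time to detect non-commutativity, and obtained a general bound with leading term of order $\sigma(X)(\log d)^{1/4}$.
The cancellation of second derivatives in Lemma~\ref{lem:commutator} is the classical one that makes a Jacobian determinant a divergence~\cite[Section~8.1]{Eva10}.

\subsection{Organization of the paper}

Section~\ref{sec:main} contains the whole proof of Theorem~\ref{thm:main}.
Section~\ref{sec:further} derives a $q$-deformed version and proves Theorem~\ref{thm:free}.

\subsection{Notation}

We abbreviate $\sigma=\sigma(X)$, $\kappa=\kappa(X)$, $v=v(X)$, and $\partial_i=\partial/\partial g_i$.
The commutator is $[A,B]=AB-BA$.
We write $\|\cdot\|$ for the Euclidean and spectral norms, $\|\cdot\|_{\HS}$ for the unnormalized Hilbert--Schmidt norm, and $e_1,\dots,e_d$ for the standard basis of $\CC^d$.
The indices $i,j$ run from $1$ to $n$, and $a,b$ run from $1$ to $d$.

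\section{Gaussian matrix concentration via commutators}\label{sec:main}

Fix $\theta>0$ and define
\[
    F\defeq e^{\theta X/2}\,,\qquad F_i\defeq\partial_iF\,,\qquad D\defeq\sum_iA_iF_i\,,\qquad m(\theta)\defeq\EE\tr e^{\theta X}=\EE\tr F^2\,.
\]
The matrix $F$ is positive definite and each $F_i$ is self-adjoint.
We will use Gaussian integration by parts, $\EE[g_ih]=\EE[\partial_ih]$.
By the exponential series, $F$ and each of its derivatives grow at most exponentially in $g=(g_1,\dots,g_n)$, locally uniformly in $\theta$.
This justifies integrating by parts and differentiating under the expectation throughout.

\subsection{Derivatives of the matrix exponential}

\begin{lemma}\label{lem:exp}
    We have
    \[
        m'(\theta)=2\,\EE\tr(FD)\qquad\text{and}\qquad\sum_i\EE\tr F_i^2\le\frac\theta4\,m'(\theta)\,.
    \]
\end{lemma}

\begin{proof}
    The usual formula for the derivative of the exponential~\cite[Section~X.4]{Bha97} is $F_i=\frac\theta2\int_0^1F^sA_iF^{1-s}\,\mathrm ds$.
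    For fixed $g$, write it in an orthonormal eigenbasis of $F$, with eigenvalues $f_a>0$:
    \[
        (F_i)_{ab}=w_{ab}(A_i)_{ab}\,,\qquad w_{ab}\defeq\frac\theta2\int_0^1f_a^sf_b^{1-s}\,\mathrm ds\le\frac\theta4(f_a+f_b)\,,
    \]
    where we used $f_a^sf_b^{1-s}\le sf_a+(1-s)f_b$.
    Since $w_{ab}=w_{ba}\ge0$,
    \begin{equation}\label{eq:pointwise}
        \Tr F_i^2=\sum_{a,b}w_{ab}^2\,|(A_i)_{ab}|^2\le\frac\theta2\sum_{a,b}f_aw_{ab}\,|(A_i)_{ab}|^2=\frac\theta2\Tr(FA_iF_i)\,.
    \end{equation}
    In particular, $\Tr(FA_iF_i)$ is real, so it equals its conjugate $\Tr(F_iA_iF)$.
    Integrating by parts,
    \[
        m'(\theta)=\sum_i\EE\bigl[g_i\tr(FA_iF)\bigr]=\sum_i\EE\tr(F_iA_iF+FA_iF_i)=2\,\EE\tr(FD)\,.
    \]
    The second claim follows by summing~\eqref{eq:pointwise} over $i$ and taking expectations.
\end{proof}

\subsection{The commutator identity}

\begin{lemma}[Commutator identity]\label{lem:commutator}
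    We have
    \[
        \sum_{i,j}\EE\tr\bigl(F_i[A_i,A_j]F_j\bigr)=\sum_j\EE\tr\bigl(FA_j[A_j,F]\bigr)\le\sigma^2m(\theta)\,.
    \]
\end{lemma}

\begin{proof}
    Since $\sum_{i,j}[A_i,A_j]\,\partial_i\partial_jF=0$ by antisymmetry,
    \begin{align*}
        \sum_{i,j}\EE\tr\bigl(F_i[A_i,A_j]F_j\bigr)
        &=\sum_{i,j}\EE\,\partial_i\tr\bigl(F[A_i,A_j]F_j\bigr)\\
        &=\sum_j\EE\tr\bigl(F[X,A_j]F_j\bigr)&&\text{(integration by parts)}\\
        &=\sum_j\EE\tr\bigl(FA_j[F_j,X]\bigr)&&\text{($FX=XF$ and cyclicity).}
    \end{align*}
    Differentiating $[F,X]=0$ in $g_j$ gives $[F_j,X]=[A_j,F]$, which proves the identity.
    For the inequality, write $\tr(FA_j[A_j,F])=\tr(FA_j^2F)-\tr(FA_jFA_j)$.
    The last trace is nonnegative because $F$ and $A_jFA_j$ are positive semidefinite, and $\sum_j\tr(FA_j^2F)\le\sigma^2\tr F^2$.
\end{proof}

\subsection{Proof of the strengthened NCK inequality}

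\begin{proof}[Proof of Theorem~\ref{thm:main}]
    By the definition of $\kappa$, all $u_1,\dots,u_n\in\CC^d$ satisfy $\sum_{i,j}u_i^*A_jA_iu_j\le\kappa^2\sum_i\|u_i\|^2$.
    Taking $u_i=F_ie_a$ and averaging over $a$ gives
    \begin{equation}\label{eq:kappa}
        \sum_{i,j}\tr(F_iA_jA_iF_j)\le\kappa^2\sum_i\tr F_i^2\,.
    \end{equation}
    Since $D^*D=\sum_{i,j}F_iA_iA_jF_j$, adding the expectation of~\eqref{eq:kappa} to Lemma~\ref{lem:commutator} yields
    \begin{equation}\label{eq:D}
        \EE\tr(D^*D)\le\sigma^2m+\kappa^2\sum_i\EE\tr F_i^2\,.
    \end{equation}
    By Lemma~\ref{lem:exp} and the Cauchy--Schwarz inequality,
    \[
        (m')^2\le4m\,\EE\tr(D^*D)\le4\sigma^2m^2+\kappa^2\theta\,mm'\,.
    \]
    Thus $y\defeq m'/m$ satisfies $y(y-\kappa^2\theta)\le(2\sigma)^2$, which forces $y\le2\sigma+\kappa^2\theta$.
    As $m(0)=1$, integrating in $\theta$ proves~\eqref{eq:mgf}.

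    Finally, $e^{\theta\|X\|}\le\Tr e^{\theta X}+\Tr e^{-\theta X}$, and $-X$ has the same law as $X$.
    By Jensen's inequality,
    \begin{equation}\label{eq:laplace}
        \EE\|X\|\le\frac{\log(2d)+\log m(\theta)}{\theta}\le\frac{\log(2d)}\theta+2\sigma+\frac{\kappa^2\theta}2\,.
    \end{equation}
    Taking the infimum over $\theta>0$ gives~\eqref{eq:main}.
\end{proof}

\begin{remark}[Optimality of the constants]\label{rem:sharp}
    Suppose that $\EE\|X\|\le c_1\sigma+c_2\kappa\sqrt{\log(2d)}$ for all Gaussian series.
    A diagonal matrix with independent standard Gaussian entries has $\sigma=\kappa=1$ and $\EE\|X\|\sim\sqrt{2\log d}$, so $c_2\ge\sqrt2$.
    A symmetric matrix with independent standard Gaussian entries on and above the diagonal has $\sigma=\sqrt d$, $\EE\|X\|\sim2\sqrt d$, and $\kappa\le v\le\sqrt2$ (take $Z=I$ in Lemma~\ref{lem:crossing}), so $c_1\ge2$.
\end{remark}

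\section{Norm bounds with other leading terms}\label{sec:further}

We keep the notation of Section~\ref{sec:main}, including $y=m'/m$.

\subsection{A \texorpdfstring{$q$}{q}-deformed bound}

The next statement is a counterpart of the Gaussian case of~\cite[Theorem~4.2]{BKNPW26}, which is applied there to the SYK model.

\begin{corollary}\label{cor:q}
    Let $q<1$, and let $\kappa_q\ge0$ satisfy $[A_jA_i-qA_iA_j]_{i,j=1}^n\preceq\kappa_q^2I$. Then
    \[
        \EE\|X\|\le\frac{2\sigma+\kappa_q\sqrt{2\log(2d)}}{\sqrt{1-q}}\,.
    \]
\end{corollary}

\begin{proof}
    The right-hand side of~\eqref{eq:kappa} may be replaced by $q\tr(D^*D)+\kappa_q^2\sum_i\tr F_i^2$.
    After rearranging, \eqref{eq:D} holds with $\sigma^2/(1-q)$ and $\kappa_q^2/(1-q)$ in place of $\sigma^2$ and $\kappa^2$.
    The rest of the proof is unchanged.
\end{proof}

\subsection{Intrinsic freeness via Lehner's formula}

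As in~\cite{BKNPW26}, the operator $\Xfree$ enters through Lehner's formula~\cite{Leh99},
\begin{equation}\label{eq:lehner}
    \|\Xfree\|=\inf_{Z\succ0}\Lambda(Z)\,,\qquad\Lambda(Z)\defeq\lambda_{\max}\Bigl(Z^{-1}+\sum_iA_iZA_i\Bigr)\,.
\end{equation}
We need two estimates involving the weight $Z$.
The first is part of~\cite[Lemma~4.7]{BKNPW26}, and we prove it by the method of their Proposition~1.3.

\begin{lemma}\label{lem:crossing}
    For all $Z\succ0$ and $u_1,\dots,u_n\in\CC^d$,
    \[
        \Bigl|\sum_{i,j}u_i^*A_jZA_iu_j\Bigr|\le v^2\|Z\|\sum_i\|u_i\|^2\,.
    \]
\end{lemma}

\begin{proof}
    Put $B_a\defeq\sum_i\overline{(u_i)_a}\,A_i$, so that $\sum_a\|B_a\|_{\HS}^2\le v^2\sum_i\|u_i\|^2$.
    The sum in the statement equals $\sum_{a,b}(B_be_a)^*Z(B_ae_b)$.
    By Cauchy--Schwarz, its modulus is at most $\|Z\|\sum_{a,b}\|B_ae_b\|^2=\|Z\|\sum_a\|B_a\|_{\HS}^2$.
\end{proof}

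The second applies the weighted square of~\cite[Proposition~4.3]{BKNPW26} to the single function $F$.
The identity~\eqref{eq:skorokhod} in its proof is a form of the classical Skorokhod isometry~\cite[Section~1.3]{Nua06}.

\begin{lemma}\label{lem:weighted}
    For every deterministic $Z\succ0$, we have $y\le\Lambda(Z)+\frac14v^2\|Z\|\,\theta y$.
\end{lemma}

\begin{proof}
    Let $H_i\defeq g_iF-F_i$ and $L\defeq\sum_iA_iH_i=XF-D$.
    For any deterministic matrix $M$, integrating by parts first in $g_i$ and then in $g_j$ gives
    \begin{equation}\label{eq:skorokhod}
    \begin{aligned}
        \EE\tr(H_iMH_j)&=\EE\tr\bigl(FM(\delta_{ij}F+g_jF_i-\partial_jF_i)\bigr)\\
        &=\delta_{ij}\,\EE\tr(FMF)+\EE\tr(F_jMF_i)\,.
    \end{aligned}
    \end{equation}
    By Lemma~\ref{lem:exp}, $\EE\tr(FL)=m'-m'/2=m'/2$.
    Expanding $\EE\|Z^{-1/2}F-Z^{1/2}L\|_{\HS}^2\ge0$ and applying~\eqref{eq:skorokhod} with $M=A_iZA_j$, we find
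    \[
        m'\le\EE\tr(FZ^{-1}F)+\EE\tr(L^*ZL)\le\Lambda(Z)\,m+\sum_{i,j}\EE\tr(F_jA_iZA_jF_i)\,.
    \]
    By Lemma~\ref{lem:crossing} with $u_i=F_ie_a$, the last sum is at most $v^2\|Z\|\sum_i\EE\tr F_i^2$.
    Apply Lemma~\ref{lem:exp} and divide by $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
    Write $\lambda=\|\Xfree\|$ and $\ell=\log(2d)$.
    We may assume that some $A_i$ is nonzero, so that $\lambda,v>0$.
    As in~\cite{BKNPW26}, for $Z\succ0$ and $t>0$ consider $Z_t=(Z^{-1}+tI)^{-1}$.
    Then $\|Z_t\|\le1/t$, and $\Lambda(Z_t)\le\Lambda(Z)+t$ because $Z_t\preceq Z$.
    Since $y\ge0$ by Lemma~\ref{lem:exp}, applying Lemma~\ref{lem:weighted} to $Z_t$ and using~\eqref{eq:lehner} gives
    \[
        y\le\lambda+\inf_{t>0}\Bigl(t+\frac{v^2\theta y}{4t}\Bigr)=\lambda+v\sqrt{\theta y}\,.
    \]
    This forces $\sqrt y\le\sqrt\lambda+v\sqrt\theta$, and substituting back gives $y\le\lambda+v^2\theta+v\sqrt{\lambda\theta}$.
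    We integrate in $\theta$ and use the first inequality in~\eqref{eq:laplace}:
    \[
        \EE\|X\|\le\lambda+\frac\ell\theta+\frac{v^2\theta}2+\frac23v\sqrt{\lambda\theta}\,.
    \]
    Let $\theta$ be the smaller of $\theta_1=\sqrt{2\ell}/v$ and $\theta_2=(9\ell^2/(\lambda v^2))^{1/3}$. Then
    \[
        \EE\|X\|-\lambda\le\Bigl(\frac\ell{\theta_1}+\frac{v^2\theta_1}2\Bigr)+\Bigl(\frac\ell{\theta_2}+\frac23v\sqrt{\lambda\theta_2}\Bigr)
        =v\sqrt{2\ell}+(3\lambda v^2\ell)^{1/3}\,.\qedhere
    \]
\end{proof}

\end{document}
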